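\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Spatially smooth Feller processes are regular}
\author{Claude}
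\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Feller process whose transition operators have two continuous derivatives in the initial state becomes regular in time after a deterministic, time-dependent change of coordinates. Neither time-homogeneity nor any algebraic structure is assumed. In the new coordinates, and in the interior of the state space, the process has L\'evy--Khintchine characteristics, solves Kolmogorov's backward equation and is a semimartingale. On an open state space the characteristics determine the process. This extends the regularity of affine processes and the classical description of additive processes. In contrast to those cases, time has to be measured by a clock that depends on the state, and the clocks of different states can be mutually singular. For smooth diffusions we prove a converse, which gives their complete local classification. Two continuous derivatives cannot be replaced by two bounded ones.
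\end{abstract}

\keywords{Chapman--Kolmogorov equation, regularity, moving frame, affine processes, Young integral. MSC 2020: 60J35, 60J25, 35K65, 39B52}

\maketitle

\section{Introduction}

A Markov process $X$ with values in $D\subseteq\RR^d$ has transition operators $P_{s,t}f(x)=\EE^{s,x}[f(X_t)]$, which solve the Chapman--Kolmogorov equation
\begin{equation}\label{Eq:CK}
P_{r,s}P_{s,t}=P_{r,t},\qquad P_{t,t}=\id,\qquad 0\le r\le s\le t.
\end{equation}
We assume the Feller property and are interested in processes \emph{of class $C^2$}. For this it is enough that $P_{s,t}f(x)$ has two derivatives in $x$, continuous in $(s,t,x)$, for every test function $f$. The corresponding property of the characteristic function is also enough. Only continuity is required in $s$ and $t$.

To describe $X$ by a drift, a diffusion matrix and a jump measure, one has to differentiate in time. Since \citet{Kolmogorov1931} the possibility of doing so, which we call \emph{regularity}, has usually been a hypothesis. It is one in the classification of affine processes by \citet{Duffie2003}. \citet{KST2011} proved that it is superfluous there, and their theorem was extended to general state spaces by \citet{KST2013} and \citet{Cuchiero2013}. For time-inhomogeneous affine processes regularity is assumed in \citet{Filipovic2005}, while \citet{Waldenberger2015} and \citet{KSW2019} start from the semimartingale property.

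\citet{KST2011} present their theorem as a case of Hilbert's fifth problem: a continuous flow that is differentiable in space is differentiable in time, see \citet{Montgomery1955}. This suggests asking the same question for equation \eqref{Eq:CK} itself, with no affine structure. For time-homogeneous processes on a compact manifold a positive answer was given by \citet{Priestley1973}, following \citet{Hunt1956} and \citet{Nelson1958}. Without homogeneity there are two evident obstructions. One can add to $X$ a continuous function of infinite variation, and one can apply a singular change of time. These are the only obstructions for additive processes (see \citet{Sato1999}), and similarly for their analogues on Lie groups and homogeneous spaces (\citet{Feinsilver1978}, \citet{Liao2014}). For finite Markov chains only the second occurs (\citet{Goodman1970}).

Results for broader classes of processes have a different form. \citet{Skorokhod1967} and \citet{Cinlar1980} obtain characteristics along the paths, relative to an additive functional. \citet{Lowther2008} proves a backward equation in weak form for continuous strong Markov martingales on the line.

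In this article we answer the question for every Feller process of class $C^2$. Theorem~\ref{Thm:main} provides a \emph{moving frame}, that is, a continuous curve of diffeomorphisms $\Theta_t$, such that the transition operators $Q_{s,t}$ of $\Theta_t(X_t)$ satisfy
\begin{equation}\label{Eq:intro}
Q_{s,t}f(x)-f(x)=L_tf(x)-L_sf(x)+o\bigl(\tau_t(x)-\tau_s(x)\bigr)\qquad(t-s\to0)
\end{equation}
in the interior of $D$. Here $L_t-L_s$ is an operator of L\'evy--Khintchine form, and the \emph{clock} $\tau_t(x)$ is continuous and increasing in $t$ and twice differentiable in $x$. The backward equation and the semimartingale property follow from \eqref{Eq:intro}. If $D$ is open, the pair $(\Theta,L)$ determines $X$.

The dependence of the clock on $x$ is a third obstruction, and it cannot be removed. Already on the line there is a diffusion with infinitely differentiable transition operators for which no frame admits a common clock. We obtain it from a converse to the main theorem (Theorem~\ref{Thm:classification}). The converse shows in particular that every compactly supported matrix function $A_t(x)$ which is increasing in $t$, and continuous in $t$ with values in $C^\infty$, is the integrated covariance of a smooth diffusion. We do not treat boundary conditions, and we do not determine which jump characteristics produce smooth transition operators.

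Section~\ref{Sec:basic} contains the definitions and Section~\ref{Sec:consequences} the consequences of regularity. As in \citet{KST2011}, the main proof has two steps. In Section~\ref{Sec:centred} we treat a special class, here the centred processes, and in Section~\ref{Sec:all} a moving frame reduces the general case to it. Section~\ref{Sec:diffusions} proves the converse, and Section~\ref{Sec:sharp} shows that the main theorem is sharp.

\section{Feller processes of class $C^k$}\label{Sec:basic}

Let $D\subseteq\RR^d$ be open or closed, with non-empty interior $G$. Let $D_\Delta=D\cup\{\Delta\}$ be its one-point compactification, and put $f(\Delta)=0$ for $f\in C_0(D)$.

\begin{defn}
A \emph{Feller process} is a Markov process $(X,\PP^{s,x})$ on $D$ with sub-Markov transition kernels satisfying \eqref{Eq:CK}, such that $(s,t)\mapsto P_{s,t}f$ is continuous with values in $C_0(D)$ for every $f\in C_0(D)$.
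\end{defn}

Missing mass is sent to $\Delta$. Since $(t,X_t)$ is a time-homogeneous Feller process, we may take $X$ c\`adl\`ag in $D_\Delta$, strong Markov and quasi-left-continuous, and absorbed as soon as $X_t$ or $X_{t-}$ equals $\Delta$.

For $2\le k\le\infty$ let $\cE^k$ be the Fr\'echet space $C_0(D)\cap C^k(G)$. The topology of $\cE:=\cE^2$ is given by the norms
\[\norm{f}_K=\norm{f}_\infty+\sup_K\bigl(|\nabla f|+|\nabla^2f|\bigr),\qquad K\subset G\text{ compact}.\]
A \emph{test function} is the restriction to $D$ of an element of $C_c^\infty(\RR^d)$, with support in $D$ if $D$ is open. Test functions are dense in $\cE$, by cutting off and mollifying.

For a function $g_t$ of one time variable we write $g_{s,t}=g_t-g_s$. Partitions of $[s,t]$ are written $s=t_0<\dots<t_n=t$. The letter $c$ denotes constants that may change from line to line, and `increasing' is meant in the weak sense.

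\begin{defn}\label{Def:class}
A \emph{harmonic curve} of class $C^k$ is a continuous map $t\mapsto u_t$ from an interval into $\cE^k$ with $u_s=P_{s,t}u_t$ for $s\le t$. If $k$ is not specified, then $k=2$.

The process $X$ is \emph{locally of class $C^k$} if, for each $t_*\ge0$, the values $u_{t_*}$ of the harmonic curves of class $C^k$ defined on neighbourhoods of $t_*$ in $\Rplus$ are dense in $\cE$. It is \emph{of class $C^k$} if this holds with curves defined on intervals $[0,t']$, $t'>t_*$.
\end{defn}

This definition is invariant under changes of coordinates. In practice it is checked as follows.

\begin{lem}\label{Lem:criteria}
A Feller process is of class $C^k$ under either of these conditions.
\begin{enumerate}[(a)]
\item For each test function $f$, the $x$-derivatives of $P_{s,t}f(x)$ up to order $k$ exist on $G$ and are continuous in $(s,t,x)$, $s\le t$.
\item $D$ is closed, and the $x$-derivatives of $\int_De^{i\scal{w}{z}}P_{s,t}(x,dz)$ up to order $k$ exist on $G$ and are continuous in $(s,t,w,x)$, $s\le t$.
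\end{enumerate}
It is locally of class $C^k$ if \textup{(b)} holds for $(s,t,w)$ in a neighbourhood of $\{s=t\}$.
\end{lem}

\begin{proof}
Under (a), the curve $u_s=P_{s,t'}f$ is harmonic on $[0,t']$, and $u_{t_*}\to f$ in $\cE$ as $t'\downarrow t_*$. Under (b), use instead the real functions $f(x)=\int e^{i\scal{w}{x}}g(w)\,dw$ with $g$ smooth and compactly supported. They are dense in the Schwartz space, hence in $\cE$, and $P_{s,t}f$ can be differentiated under the integral. In the last case this works for $s,t$ near $t_*$, because $g$ has compact support.
\end{proof}

\begin{defn}\label{Def:regular}
A \emph{clock} is a continuous map $t\mapsto\tau_t$ from $\Rplus$ to $C^2(G)$ such that $\tau_0=0$ and $t\mapsto\tau_t(x)$ is increasing for each $x$.

A Feller process is \emph{regular} if there are a clock $\tau$ and linear maps $L_t:\cE\to C(G)$, with $L_0=0$, such that the following holds for every compact $K\subset G$ and every $T>0$. Here $x$ ranges over $K$ and $0\le s\le t\le T$.
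\begin{description}
\item[(R1)] There are $c$ and a compact $K'\subset G$ such that for all $f\in\cE$
\[|P_{s,t}f(x)-f(x)|\le c\norm{f}_{K'}\tau_{s,t}(x).\]
\item[(R2)] For $f\in\cE$ and $\varepsilon>0$ there is $\delta>0$ such that $t-s\le\delta$ implies
\[|P_{s,t}f(x)-f(x)-L_{s,t}f(x)|\le\varepsilon\,\tau_{s,t}(x).\]
\end{description}
\end{defn}

Summing (R2) over partitions whose mesh tends to zero gives
\begin{equation}\label{Eq:L}
L_{s,t}f=\lim\sum_i\bigl(P_{t_i,t_{i+1}}f-f\bigr)\qquad\text{locally uniformly on }G.
\end{equation}
Thus $L$, the \emph{integrated generator}, does not depend on the choice of clock, and $|L_{s,t}f(x)|$ obeys the bound in (R1). It follows that (R2) holds uniformly for $f$ in compact subsets of $\cE$.

\begin{defn}
A \emph{moving frame} of class $C^k$ is a family of maps $\Theta_t:\RR^d\to\RR^d$, equal to the identity outside $G$, such that $t\mapsto\Theta_t-\id$ is continuous into $C_b^2(\RR^d)$ and into $C^k(G)$, and $\Theta_t-\id$ has Lipschitz constant at most $1/2$.
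\end{defn}

Each $\Theta_t$ is a diffeomorphism of $\RR^d$ that preserves $G$ and $D$. We put $\Theta_t(\Delta)=\Delta$. The process $Y_t=\Theta_t(X_t)$ has the transition operators
\[Q_{s,t}f=\bigl(P_{s,t}(f\circ\Theta_t)\bigr)\circ\Theta_s^{-1}.\]
The maps $(t,f)\mapsto f\circ\Theta_t^{\pm1}$ are jointly continuous on $C_0(D)$ and on $\cE^k$, and $u_t\circ\Theta_t^{-1}$ is harmonic for $Y$ whenever $u_t$ is harmonic for $X$. Hence $Y$ is a Feller process, and it is (locally) of class $C^k$ if $X$ is.

Finally we introduce truncated moments. For $x\in G$ and $z\in D$ let
\[\xi(x,z)=(z-x)1_{\{|z-x|\le1\}},\qquad\rho(x,z)=|z-x|\wedge1,\]
and let $\xi(x,\Delta)=0$, $\rho(x,\Delta)=1$. Define
\[b(s,t,x)=\EE^{s,x}[\xi(x,X_t)],\qquad v(s,t,x)=\EE^{s,x}[\rho(x,X_t)^2].\]

\begin{lem}\label{Lem:Taylor}
For each compact $K\subset G$ there are $c$ and a compact $K'\subset G$ with
\begin{equation}\label{Eq:Taylor}
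|P_{s,t}f(x)-f(x)|\le c\norm{f}_{K'}\bigl(|b(s,t,x)|+v(s,t,x)\bigr),\qquad f\in\cE,\ x\in K.
\end{equation}
Conversely, let $\zeta$ be smooth, $0\le\zeta\le1$, equal to $1$ near $0$, and supported in a sufficiently small ball. Then $|b(s,t,x)|+v(s,t,x)\le2\sum_f|P_{s,t}f(x)-f(x)|$ for $x\in K$, where $f$ runs through the functions of $z$ given by
\begin{equation}\label{Eq:probes}
\zeta(z-x),\qquad\zeta(z-x)(z_j-x_j)\quad(1\le j\le d),\qquad\zeta(z-x)|z-x|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $K'$ be a compact neighbourhood of $K$. Taylor's formula gives
\[|f(z)-f(x)-\scal{\nabla f(x)}{\xi(x,z)}|\le c\norm{f}_{K'}\rho(x,z)^2,\qquad z\in D_\Delta,\]
which implies \eqref{Eq:Taylor}. For the converse, integrate the inequalities
\begin{equation}\label{Eq:zeta}
\rho^2\le\zeta\,|z-x|^2+(1-\zeta),\qquad|\xi-(z-x)\zeta|\le1-\zeta,
\end{equation}
in which $\zeta$ is evaluated at $z-x$.
\end{proof}

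\section{Regular processes have local characteristics}\label{Sec:consequences}

In this section $X$ is regular. We check that Definition~\ref{Def:regular} yields the usual local description of a Markov process. The first argument is that of \citet{Courrege1966}.

\begin{prop}\label{Prop:LK}
For $x\in G$ there is a unique representation
\begin{multline}\label{Eq:LK}
L_tf(x)=\tfrac12\tr\bigl(A_t(x)\nabla^2f(x)\bigr)+\scal{B_t(x)}{\nabla f(x)}-C_t(x)f(x)\\
+\int_{D\setminus\{x\}}\bigl(f(z)-f(x)-\scal{\nabla f(x)}{\xi(x,z)}\bigr)\,\nu_t(x,dz).
\end{multline}
The symmetric matrix $A_t(x)$, the number $C_t(x)$ and the measure $\nu_t(x,\cdot)$ are increasing in $t$. With a constant that is locally uniform in $(s,t,x)$,
\begin{equation}\label{Eq:char_bound}
|A_{s,t}(x)|+|B_{s,t}(x)|+C_{s,t}(x)+\int\rho(x,z)^2\,\nu_{s,t}(x,dz)\le c\,\tau_{s,t}(x).
\end{equation}
Every harmonic curve solves the backward equation
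\begin{equation}\label{Eq:backward}
u_s(x)=u_t(x)+\int_s^tL_{dr}u_r(x),\qquad x\in G,
\end{equation}
where the integral is the limit of the sums $\sum_iL_{t_i,t_{i+1}}u_{t_{i+1}}(x)$.
\end{prop}

\begin{proof}
The functional $\ell(f)=L_{s,t}f(x)$ is continuous on $\cE$. By \eqref{Eq:L}, $\ell(f)\le0$ whenever $f$ attains its maximum over $D_\Delta$ at $x$. Hence $\ell$ is positive on the functions vanishing near $x$, and is given on them by a measure $\nu$. By continuity of $\ell$, this measure is finite outside each neighbourhood of $x$. If $f\ge0=f(x)$, then $\int f\,d\nu\le\ell(f)$, so $\int\rho^2d\nu<\infty$.

Subtract the corresponding integral term from $\ell$. The remainder is continuous and annihilates the functions vanishing near $x$. It therefore depends only on $f(x)$, $\nabla f(x)$ and $\nabla^2f(x)$, which defines $A,B,C$ uniquely. Testing with $\scal{\lambda}{z-x}^2\zeta((z-x)/\varepsilon)$, $\varepsilon\to0$, gives $A\ge0$. Testing with functions $f_n\uparrow1$ that equal $1$ near $x$ gives $C\ge0$. By uniqueness, these quantities are the increments of those belonging to $L_t$. Testing with \eqref{Eq:probes} and using \eqref{Eq:zeta} gives \eqref{Eq:char_bound}.

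For \eqref{Eq:backward}, write $u_s-u_t=\sum_i(P_{t_i,t_{i+1}}-\id)u_{t_{i+1}}$ and apply (R2) on the compact set $\{u_r:s\le r\le t\}$.
\end{proof}

We call $(A,B,C,\nu)$ the \emph{characteristics} of $X$. They are attached to fixed states. To use them along the paths, we need to bound the clock time that a path accumulates.

\begin{lem}\label{Lem:pathclock}
Let $K\subset G$ be compact, $x\in K$ and $s\le t\le T$. Given a partition of $[s,t]$, let $N$ be the first index with $X_{t_N}\notin K$, and $N=n$ if there is none. Then
\[\EE^{s,x}\Bigl[\sum_{i<N}\tau_{t_i,t_{i+1}}(X_{t_i})\Bigr]\le c(K,T).\]
There is $\delta=\delta(K,T)>0$ such that the left side is at most $2\tau_{s,t}(x)$ if $t-s\le\delta$.
\end{lem}

\begin{proof}
Take $0\le\chi\in C_c^\infty(G)$ with $\chi=1$ on $K$, and put $g_i=\chi\tau_{t_i,t}$. Since $\tau$ is continuous in $C^2(G)$, there is $\delta$ such that $t-s\le\delta$ implies $c\norm{g_i}_{K'}\le1/2$, with $c,K'$ from (R1). On $K$ we then have
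\[P_{t_i,t_{i+1}}g_{i+1}\le g_{i+1}+\tfrac12\tau_{t_i,t_{i+1}}=g_i-\tfrac12\tau_{t_i,t_{i+1}}.\]
As $g_i\ge0$, optional stopping at $N$ gives the second assertion.

For the first, divide $[0,T]$ into finitely many intervals of length at most $\delta$, and use the Markov property in each. The number of steps that straddle a dividing point is bounded, and each contributes at most $\sup_K\tau_T$.
\end{proof}

\begin{thm}\label{Thm:consequences}
Let $X$ be regular.
\begin{enumerate}[(i)]
\item Let $f\in\cE$, and let $\sigma$ be the exit time from a compact $K\subset G$. Under $\PP^{s,x}$, $x\in K$, the sums $\sum_i1_{\{t_i<\sigma\}}L_{t_i,t_{i+1}}f(X_{t_i})$ over partitions of $[s,t]$ converge in $L^1$ to $V_t$, where $V$ is a continuous process of finite variation and $f(X_{t\wedge\sigma})-V_t$ is a martingale.
\item If $D$ is open and $X$ is of class $C^2$, then every regular Feller process with the characteristics of $X$ has the transition operators of $X$.
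\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $Z_t=f(X_{t\wedge\sigma})$. By the strong Markov property,
\begin{multline*}
\EE[Z_{t_{i+1}}-Z_{t_i}\mid\cF_{t_i}]=1_{\{t_i<\sigma\}}(P_{t_i,t_{i+1}}f-f)(X_{t_i})\\
-\EE\bigl[1_{\{t_i<\sigma\le t_{i+1}\}}(P_{\sigma,t_{i+1}}f-f)(X_\sigma)\mid\cF_{t_i}\bigr].
\end{multline*}
The $L^1$-norms of the last terms have a sum which is at most $2\norm{f}_\infty$ and tends to zero with the mesh. Those of the first terms have a bounded sum, by (R1) and Lemma~\ref{Lem:pathclock}.

Thus $Z$ is a bounded quasimartingale on finite intervals, so it is the sum of a martingale and a predictable process $V$ of integrable variation. Quasi-left-continuity makes $V$ continuous, and then the sums of conditional increments converge to $V_t$ in $L^1$; see \citet[Chapters VI and VII]{Dellacherie1982}. By (R2) and Lemma~\ref{Lem:pathclock} we may replace $P_{t_i,t_{i+1}}f-f$ by $L_{t_i,t_{i+1}}f$ in these sums.

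(ii) Let $X'$ be the second process, and use the sum of the two clocks for both. Let $u$ be a harmonic curve of $X$ on $[0,t]$, and let $x\in D$, $\eta>0$. Choose a compact $K\subset D=G$ containing $x$, outside which $|u_r|\le\eta$ and $|P'_{r,t}u_t|\le\eta$ for all $r\le t$. For $\varepsilon>0$ and fine partitions of $[s,t]$, (R2) for both processes gives
\[|P'_{t_i,t_{i+1}}u_{t_{i+1}}-u_{t_i}|\le\varepsilon\,\tau_{t_i,t_{i+1}}\quad\text{on }K.\]
Lemma~\ref{Lem:pathclock}, applied to $X'$, yields $|\EE[u_{t_N}(X'_{t_N})]-u_s(x)|\le\varepsilon\,c(K,t)$. On the other hand, $P'_{s,t}u_t(x)=\EE[P'_{t_N,t}u_t(X'_{t_N})]$ differs from $\EE[u_{t_N}(X'_{t_N})]$ by at most $2\eta$. Letting first $\varepsilon$ and then $\eta$ tend to zero gives $P'_{s,t}u_t=P_{s,t}u_t$. The functions $u_t$ are dense in $C_0(D)$.
\end{proof}

\section{All centred processes of class $C^2$ are regular}\label{Sec:centred}

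\begin{defn}
A Feller process is \emph{centred} if for each compact $K\subset G$ and $T>0$ there is $c$ such that
\[|b(s,t,x)|\le c\,\bigl(v(s,t,x)+t-s\bigr),\qquad x\in K,\ s\le t\le T.\]
\end{defn}

For a centred process, \eqref{Eq:Taylor} becomes
\begin{equation}\label{Eq:centred}
|P_{s,t}f(x)-f(x)|\le c\norm{f}_{K'}\bigl(v(s,t,x)+t-s\bigr).
\end{equation}
So far nothing prevents the sums of $v$ over partitions from diverging. The next lemma excludes this. The idea is that near a non-degenerate spatial maximum a harmonic curve must increase in time, by an amount comparable to $v$. It is a time-dependent form of the barrier in \citet{Hunt1956}. On the line, the monotonicity in time of convex harmonic functions plays a similar role in \citet{Lowther2008}.

\begin{lem}\label{Lem:barrier}
Let $X$ be centred and locally of class $C^2$. Every $(t_*,x_*)\in\Rplus\times G$ has a neighbourhood $I\times U$ with a continuous map $h:I\to C^2(G)$ such that
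\[v(s,t,x)\le h_t(x)-h_s(x)\qquad\text{for }x\in U\text{ and }s\le t\text{ in }I.\]
\end{lem}

\begin{proof}
Let $K\subset G$ be a closed ball of radius $r\le1/2$ around $x_*$, and let $T=t_*+1$. Choose $\varphi\in C_c^\infty(G)$ with $\varphi(z)=1-|z-x_*|^2$ on $K$ and $\varphi\le1-r^2$ elsewhere. Put $a=r^2/4$. If $|x-x_*|<\eta$ and $\eta$ is small, then
\[\varphi(z)-\varphi(x)-\scal{\nabla\varphi(x)}{\xi(x,z)}\le-2a\,\rho(x,z)^2,\qquad z\in D_\Delta.\]
Indeed, the left side equals $-|z-x|^2$ for $z\in K$, and is at most $-r^2+\eta^2+2\eta$ otherwise. Writing $v=v(s,t,x)$, we obtain from centredness
\[P_{s,t}\varphi(x)-\varphi(x)\le-2av+2\eta c\,(v+t-s).\]

Given $\varepsilon>0$, there is a harmonic curve $u$ on a neighbourhood $I\subseteq[0,T]$ of $t_*$ with $\norm{u_t-\varphi}_{K'}\le\varepsilon$ on $I$. Apply \eqref{Eq:centred} to $u_t-\varphi$. This gives
\[u_s(x)-u_t(x)=P_{s,t}u_t(x)-u_t(x)\le-2av+c\,(2\eta+\varepsilon)(v+t-s),\]
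where $c$ does not depend on $\eta$ or $\varepsilon$. Choose these so that $c(2\eta+\varepsilon)\le a$. Then $h_t=u_t/a+t$ has the required property.
\end{proof}

\begin{thm}\label{Thm:centred}
Every centred Feller process that is locally of class $C^2$ is regular.
\end{thm}

\begin{proof}
Choose a locally finite family of sets $I_j\times U_j$ with functions $h^j$ as in Lemma~\ref{Lem:barrier}, where the $I_j$ are compact intervals. Choose it together with functions $0\le\chi_j\in C_c^\infty(U_j)$, in such a way that the interiors of the sets $I_j\times\{\chi_j=1\}$ in $\Rplus\times G$ cover that space. Let $\pi_j(t)$ be the point of $I_j$ nearest to $t$. Then
\[\tau_t=t+\sum_j\chi_j\,\bigl(h^j_{\pi_j(t)}-h^j_{\pi_j(0)}\bigr)\]
is a clock.

Fix $K$ and $T$. By compactness there is $\delta>0$ such that $v(s,t,x)+t-s\le\tau_{s,t}(x)$ for $x\in K$, $t\le T$ and $t-s\le\delta$. If $t-s>\delta$, then $v\le1\le\tau_{s,t}/\delta$. Now \eqref{Eq:centred} gives (R1).

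To prove (R2), let $f\in\cE$ and $\varepsilon>0$. By Definition~\ref{Def:class} and compactness there is a new $\delta>0$ such that each $[s,t]\subseteq[0,T]$ of length at most $\delta$ carries a harmonic curve $u$ with $\norm{u_r-f}_{K'}\le\varepsilon$. For a partition $\Pi$ of such an interval put $S^\Pi=\sum_i(P_{t_i,t_{i+1}}f-f)$. By (R1),
\[|S^\Pi-(u_s-u_t)|=\Bigl|\sum_i(P_{t_i,t_{i+1}}-\id)(f-u_{t_{i+1}})\Bigr|\le c\varepsilon\,\tau_{s,t}\quad\text{on }K.\]
Comparison with the trivial partition gives
\begin{equation}\label{Eq:refine}
|S^\Pi-(P_{s,t}f-f)|\le2c\varepsilon\,\tau_{s,t}\quad\text{on }K.
\end{equation}
Hence, on any subinterval of $[0,T]$, refining a partition of mesh at most $\delta$ changes $S^\Pi$ by at most $2c\varepsilon\tau_T$. The limit \eqref{Eq:L} therefore exists uniformly on $K$. It is continuous in $x$, linear in $f$ and additive in the interval. Passing to the limit in \eqref{Eq:refine} gives (R2).
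\end{proof}

\section{All processes of class $C^2$ are regular in a moving frame}\label{Sec:all}

It remains to find coordinates in which a given process is centred. A harmonic curve close to the identity map would turn $X$ into a martingale, but it is a coordinate system only for a short time and on a bounded set. We first remove the restriction on time.

\begin{lem}\label{Lem:almost}
Let $X$ be locally of class $C^k$, and let $f\in\cE$, $K\subset G$ compact and $\varepsilon>0$. There is a continuous $g:\Rplus\to\cE^k$ with $\norm{g_t-f}_K\le\varepsilon$ for all $t$ and
\begin{equation}\label{Eq:almost}
\norm{P_{s,t}g_t-g_s}_\infty\le c(T)\,(t-s),\qquad s\le t\le T.
\end{equation}
If $X$ is time-homogeneous, $g$ can be chosen independent of $t$.
\end{lem}

\begin{proof}
Cover $\Rplus$ by relatively open intervals carrying harmonic curves $u^j$ of class $C^k$ with $\norm{u^j_t-f}_K\le\varepsilon$. Let $(\theta_j)$ be a locally finite smooth partition of unity with compact supports in these intervals, and put $g_t=\sum_j\theta_j(t)u^j_t$. It suffices to check \eqref{Eq:almost} for small $t-s$, and then $P_{s,t}g_t-g_s=\sum_j(\theta_j(t)-\theta_j(s))u^j_s$.

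In the homogeneous case write $P_h=P_{0,h}$, take one such curve on an interval $[0,a]$, and put $g=a^{-1}\int_0^au_r\,dr$. For $h\le a$ we have $a(P_hg-g)=\int_0^hP_hu_r\,dr-\int_{a-h}^au_r\,dr$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Thm:main}
Let $X$ be a Feller process that is locally of class $C^k$, $2\le k\le\infty$. Then there is a moving frame $\Theta$ of class $C^k$ such that $Y_t=\Theta_t(X_t)$ is regular.
\end{thm}

\begin{proof}
Let $(\chi_j)_{j\ge1}$ be a smooth partition of unity on $G$ with compact supports. Let $\chi_j'\in C_c^\infty(G)$ equal $1$ on the support of $\chi_j$, with supports $K_j$ forming a locally finite family in $G$. Fix a smooth $\eta:\RR\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$.

By Lemma~\ref{Lem:almost}, approximate $\chi_j'$ by a curve $a^j$, and the vector-valued function $\chi_j\id$ by a curve $m^j$, both in the norm $\norm{\cdot}_{K_j}$. Note that $\eta(\chi_j')\chi_j=\chi_j$. If the approximations are close enough, then for all $t$ the function $\eta(a^j_t)m^j_t-\chi_j\id$ vanishes outside $K_j$, and its $C^2$-norm and Lipschitz constant are at most $2^{-j-1}$. Therefore
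\[\Theta_t=\id+\sum_j\bigl(\eta(a^j_t)m^j_t-\chi_j\id\bigr)\]
is a moving frame of class $C^k$. On $G$ it equals the locally finite sum $\sum_j\eta(a^j_t)m^j_t$. By Theorem~\ref{Thm:centred} it suffices to show that $Y$ is centred.

Fix $K$ and $T$, and let $0<r\le1$ be smaller than the distance from $K$ to $\RR^d\setminus G$. The set
\[K_0=\{\Theta_t^{-1}(y):t\le T,\ \operatorname{dist}(y,K)\le r\}\]
is compact in $G$. Collect the finitely many $a^j,m^j$ for which $K_j$ meets $K_0$ into a vector $Z$. There is a smooth function $\Psi$, independent of $t$, with $\Theta_t=\Psi(Z_t)$ on $K_0$.

Let $y\in K$ and $s\le t\le T$, and put $x=\Theta_s^{-1}(y)$ and $x'=\Theta_t^{-1}(y)$. We take expectations under $\PP^{s,x}$. Write $b$ and $v$ for the truncated moments of $Y$ at $(s,t,y)$, and $W=Z_t(X_t)$. This random vector is bounded uniformly in $s,t,y$. By \eqref{Eq:almost},
\[|\EE W-Z_s(x)|\le c\,(t-s).\]
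Since $\Theta_t^{-1}$ has Lipschitz constant at most $2$, we also have
\[\EE|W-\EE W|^2\le\EE|Z_t(X_t)-Z_t(x')|^2\le c\,\EE[\rho(x',X_t)^2]\le4c\,v.\]
Expand $\Psi$ around $\EE W$ and use $\Psi(Z_s(x))=y$. The linear term has mean zero, so
\[|\EE\Psi(W)-y|\le c\,(v+t-s).\]
On the event $\{Y_t\in D,\ |Y_t-y|\le r\}$ we have $\Psi(W)-y=\xi(y,Y_t)$. Its complement has probability at most $v/r^2$, and both sides are bounded there. Hence $|b|\le c\,(v+t-s)$.
\end{proof}

A frame is needed in general, as the motion along a continuous curve of infinite variation shows. For homogeneous processes both frame and clock disappear. This is the local counterpart of the theorem of \citet{Priestley1973}.

\begin{cor}\label{Cor:homogeneous}
A time-homogeneous Feller process that is locally of class $C^2$ is regular with $\tau_t=t$ and $L_t=t\cA$. In particular $(P_hf-f)/h\to\cA f$ locally uniformly on $G$ for all $f\in\cE$.
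\end{cor}

\begin{proof}
By Lemma~\ref{Lem:almost} the frame can be taken independent of $t$. It then suffices to treat $Y$, which is homogeneous and regular. By \eqref{Eq:L}, $t\mapsto L_tf(y)$ is additive. It is also continuous, so $L_t=tL_1$. For $h\le1$ and each $y$, one of the intervals $[ih,(i+1)h]\subseteq[0,1]$ satisfies $\tau_{ih,(i+1)h}(y)\le2h\tau_1(y)$. Apply (R1) and (R2) on that interval.
\end{proof}

\begin{rem}
Let $X$ be a stochastically continuous, time-homogeneous affine process on $D=\Rplus^m\times\RR^n$. Thus $P_te_u=\Phi(t,u)e_{\psi(t,u)}$ for small $t$, whenever $e_u(x)=e^{\scal{u}{x}}$ is bounded on $D$. Sections~2 and~3 of \citet{KST2011} show, without using regularity, that $X$ is Feller and that $\Phi,\psi$ are continuous near $\{t=0\}$. So Lemma~\ref{Lem:criteria} and Corollary~\ref{Cor:homogeneous} apply.

Insert $f=\int e_{u+iw}g(w)\,dw$ into $P_tf-f=\int_0^t\cA P_rf\,dr$, and let the test function $g$ approach the Dirac measure at $0$. For small $t$ this gives the same identity for $e_u$, where $\cA e_u$ is defined by \eqref{Eq:LK} and is continuous in $u$. Evaluating at $d+1$ affinely independent points of $G$ shows that $\Phi$ and $\psi$ have derivatives at $t=0$ that are continuous in $u$. This is the main theorem of that paper.
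\end{rem}

\section{Smooth diffusions are classified by their characteristics}\label{Sec:diffusions}

In this section $D=\RR^d$. A \emph{diffusion} is a Feller process whose paths are continuous before absorption in $\Delta$. We determine which characteristics belong to diffusions of class $C^\infty$.

\begin{defn}
A triple $\Gamma=(A,B,C)$ is \emph{admissible} if $t\mapsto\Gamma_t$ is continuous into $C^\infty(\RR^d)$, $\Gamma_0=0$, the symmetric matrix $A_t(x)$ and the number $C_t(x)$ are increasing in $t$, and $|B_{s,t}(x)|\le c\,\tau_{s,t}(x)$ for some clock $\tau$, with a locally uniform constant.
\end{defn}

\begin{lem}\label{Lem:continuous}
A regular process is a diffusion if and only if $\nu=0$.
\end{lem}

\begin{proof}
Let $X$ be a diffusion, and let $f$ be a test function vanishing on the closed ball of radius $2r$ around $x$. With $\sigma$ the exit time from the open ball, the strong Markov property gives
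\[|P_{s,t}f(x)|\le\PP^{s,x}(\sigma\le t)\sup_{s\le s'\le t}\norm{P_{s',t}f-f}_\infty.\]
Let $K$ be the closed ball of radius $r$, and let $0\le\varphi\le1$ be a test function supported in $K$ with $\varphi(x)=1$. For small $t-s$, Lemma~\ref{Lem:pathclock} and (R1) give
\[\PP^{s,x}(X_{t_N}\notin K)\le1-\EE^{s,x}[\varphi(X_{t_N})]\le c\,\tau_{s,t}(x).\]
Refining the partition shows $\PP^{s,x}(\sigma\le t)\le c\,\tau_{s,t}(x)$. By \eqref{Eq:L} we get $L_tf(x)=0$, so $\nu=0$.

Conversely, let $\nu=0$, and let $f,g\ge0$ be test functions with disjoint supports. For each compact $K$, (R2) and Lemma~\ref{Lem:pathclock} show that $\EE\sum_{i<N}g(X_{t_i})f(X_{t_{i+1}})$ tends to zero with the mesh. By Fatou's lemma, almost surely $g(X_{t-})f(X_t)=0$ at all times before the exit from $K$. Countably many choices of $f,g,K$ exclude all jumps before absorption.
\end{proof}

Smoothness in space allows us to average the clocks of different states, at the price of an arbitrarily small loss in the exponent.

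\begin{lem}\label{Lem:Holder}
Let $U$ be a closed ball and $\tau$ a clock, and put $\omega_t=t+\int_U\tau_t(x)\,dx$. Let $g$ be a continuous map from a compact interval to $C^\infty(U)$ with $|g_{s,t}|\le c\,\tau_{s,t}$. Then $\norm{g_{s,t}}_{C^m(U)}\le c(m,\theta)\,\omega_{s,t}^\theta$ for all $m$ and all $\theta\in(0,1)$.
\end{lem}

\begin{proof}
We have $\norm{g_{s,t}}_{L^1(U)}\le c\,\omega_{s,t}$. Apply the Gagliardo--Nirenberg inequality $\norm{h}_{C^m}\le c\norm{h}_{L^1}^\vartheta\norm{h}_{C^n}^{1-\vartheta}$, where $\vartheta=(n-m)/(n+d)$, with $n$ large.
\end{proof}

For the converse we need estimates for degenerate parabolic equations. The classical estimates of Oleinik (see \citet[Section 3.2]{Stroock1979}) involve spatial norms of the time derivative $\dot\Gamma$, which are not available here. The next lemma uses only norms of $\Gamma$ itself. Its proof employs sewing in negative norms, as in \citet{Deya2019}. The point that makes this possible is that the products of derivatives of the solution satisfy a closed system, up to a dissipative term.

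We use the inequality of \citet{Young1936}. If $e$ and $y$ are continuous paths of finite $p$- and $q$-variation in Banach spaces with a bounded bilinear pairing, and $1/p+1/q>1$, then the Riemann--Stieltjes integral exists and
\begin{equation}\label{Eq:Young}
\Bigl|\int_s^t\scal{e_r-e_s}{dy_r}\Bigr|\le c\norm{e}_{p\text{-var},[s,t]}\norm{y}_{q\text{-var},[s,t]}.
\end{equation}

\begin{lem}\label{Lem:energy}
Let $\Gamma=(A,B,C):[0,T]\to C_b^\infty(\RR^d)$ be piecewise linear, with $A$ increasing and $\norm{\Gamma_{s,t}}_{C^m}\le\Lambda_m(t-s)^{3/4}$ for all $m$. Let $u$ be a piecewise $C^1$ curve in $\bigcap_mH^m(\RR^d)$ that solves
\[\partial_tu=\cL_tu:=\tfrac12\tr(\dot A_t\nabla^2u)+\langle\dot B_t,\nabla u\rangle-\dot C_tu.\]
Then $\norm{u_t}_{H^k}\le c\norm{u_0}_{H^k}$ for every $k$, where $c$ depends only on $k,d,T$ and $(\Lambda_m)$.
\end{lem}

\begin{proof}
For multi-indices with $|\alpha|,|\beta|\le k$ put
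\[e^{\alpha\beta}=\partial^\alpha u\,\partial^\beta u,\qquad\mu^{\alpha\beta}=\langle\nabla\partial^\alpha u,\dot A\,\nabla\partial^\beta u\rangle.\]
Since $\dot A\ge0$, we have $2|\mu^{\alpha\beta}|\le\mu^{\alpha\alpha}+\mu^{\beta\beta}$. We claim that
\begin{equation}\label{Eq:closed}
\partial_te=-\mu+\cD(\dot\Gamma_t)e,
\end{equation}
where $\cD(\gamma)$ is a matrix of differential operators of order at most two, whose coefficients are fixed linear combinations of $\gamma$ and its spatial derivatives.

The product rule gives
\[\partial_te^{\alpha\beta}=-\mu^{\alpha\beta}+(\cL_t-\dot C_t)e^{\alpha\beta}+\partial^\beta u\,[\partial^\alpha,\cL_t]u+\partial^\alpha u\,[\partial^\beta,\cL_t]u.\]
The commutators have order at most $k+1$. It therefore suffices to write $\partial^\kappa u\,\partial^\beta u$, for $|\kappa|=k+1$ and $|\beta|\le k$, as a linear combination of components of $e$ and their first derivatives. If $|\beta|<k$, one application of the product rule does this.

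If $|\beta|=k$, label the $2k+1$ differentiations in the product by the residues $j$ modulo $2k+1$, and denote them by $\partial_{(j)}$. Let $S_j=\{j+1,\dots,j+k\}$, with the labels chosen so that $S_0$ corresponds to $\beta$. Write $\partial_S$ for the product of the differentiations in $S$, and put $F_j=\partial_{S_j^c}u\,\partial_{S_j}u$. The sets $S_j$, $S_{j+k}$ and $\{j\}$ partition the labels, so
\[\partial_{(j)}\bigl(\partial_{S_j}u\,\partial_{S_{j+k}}u\bigr)=F_j+F_{j+k}.\]
Since $2k+1$ is odd, $2F_0=\sum_{l=0}^{2k}(-1)^l(F_{lk}+F_{(l+1)k})$. This proves \eqref{Eq:closed}.

Now fix $I=[a,a']\subseteq[0,T]$ of length $|I|\le1$. Put $M_t=\sum_\alpha\int_a^t\int\mu^{\alpha\alpha}\,dx\,dr$, and normalize $u$, if it is non-zero on $I$, so that
\[\sup_I\norm{u_t}_{H^k}^2+M_{a'}=1.\]
Let $w_t=t+M_t$, so that $w_{s,t}\le2$ on $I$. Let $\norm{\cdot}_{-j}$ be the norm dual to that of $C_b^j$. The number
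\[R=\sup_{s<t\text{ in }I}\norm{e_{s,t}}_{-2}\big/w_{s,t}^{3/8}\]
is finite, because $e$ is Lipschitz with values in $L^1$.

For $\varphi\in C_b^4$, the path $y_r=\cD(\Gamma_r)^*\varphi$ is $3/4$-H\"older in $C_b^2$, with constant $c\norm{\varphi}_{C^4}$. We also have $\norm{e_s}_{L^1}\le c$. Since $3/8+3/4>1$, inequality \eqref{Eq:Young} gives
\begin{equation}\label{Eq:Youngbound}
\Bigl|\int_s^t\langle e_r,\cD(\dot\Gamma_r)^*\varphi\rangle\,dr\Bigr|\le c\,(1+R)(t-s)^{3/4}\norm{\varphi}_{C^4}.
\end{equation}
With \eqref{Eq:closed} this yields
\[\norm{e_{s,t}}_{-4}\le cM_{s,t}+c\,(1+R)(t-s)^{3/4}\le c\,(1+R)\,w_{s,t}^{3/4}.\]

Mollifying a function in $C_b^2$ with a symmetric kernel at scale $\varepsilon\le1$ shows that $\norm{g}_{-2}\le c(\varepsilon^2\norm{g}_{L^1}+\varepsilon^{-2}\norm{g}_{-4})$. Optimizing gives $\norm{g}_{-2}^2\le c\norm{g}_{L^1}\norm{g}_{-4}$. Applied to $g=e_{s,t}$, this gives $R^2\le c(1+R)$, and so $R\le c$.

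Finally, test \eqref{Eq:closed} with the constant $\varphi^{\alpha\beta}=\delta_{\alpha\beta}$. By \eqref{Eq:Youngbound},
\[\norm{u_t}_{H^k}^2+M_t\le\norm{u_a}_{H^k}^2+c|I|^{3/4},\qquad t\in I.\]
Hence $1\le2\norm{u_a}_{H^k}^2+2c|I|^{3/4}$. If $c|I|^{3/4}\le1/4$, it follows that $\sup_I\norm{u_t}_{H^k}\le2\norm{u_a}_{H^k}$. Cover $[0,T]$ by such intervals.
\end{proof}

\begin{thm}\label{Thm:classification}
\begin{enumerate}[(i)]
\item Every diffusion of class $C^\infty$ is regular in some moving frame of class $C^\infty$. In each such frame its characteristics $(A,B,C)$ are admissible and determine the process.
\item Every admissible triple vanishing outside a fixed compact subset of $\RR^d$ gives, with $\nu=0$, the characteristics of exactly one regular Feller process. This process is a diffusion of class $C^\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) In view of Theorems~\ref{Thm:main} and~\ref{Thm:consequences}, Proposition~\ref{Prop:LK} and Lemma~\ref{Lem:continuous}, only the continuity of $\Gamma$ with values in $C^\infty$ remains to be shown.

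Fix $(t_*,x_*)$. By Definition~\ref{Def:class} there is a vector $u$ of harmonic curves of class $C^\infty$ whose components have $2$-jets forming a basis at $(t_*,x_*)$. Equation \eqref{Eq:backward} reads $du_r(x)=-J_r(x)\,d\Gamma_r(x)$, where the rows of the square matrix $J$ are $(\frac12\nabla^2u^j,\nabla u^j,-u^j)$. On a neighbourhood $I\times U$ of $(t_*,x_*)$ this matrix is invertible, and
\[\Gamma_{s,t}(x)=-\int_s^tJ_r(x)^{-1}\,du_r(x).\]
By (R1), $|u_{s,t}|\le c\,\tau_{s,t}$. Lemma~\ref{Lem:Holder} shows that $u$, and hence $J^{-1}$, has finite $4/3$-variation in every $C^m(U)$. By \eqref{Eq:Young} the integral converges in $C^m(U)$ and is continuous in $t$.

(ii) Uniqueness will follow from Theorem~\ref{Thm:consequences}, and continuity of paths from Lemma~\ref{Lem:continuous}. It remains to construct a regular process of class $C^\infty$ with the given characteristics. Cut off the clock that dominates $B$, and add $\tr A+C$ to it. This gives a clock $\tau$, supported in a fixed ball, with $|\Gamma_{s,t}|\le c\,\tau_{s,t}$. Here and below constants may depend on the horizon $T$. The assertion is invariant under increasing homeomorphisms of the time axis. By Lemma~\ref{Lem:Holder} we may thus assume $\norm{\Gamma_{s,t}}_{C^m}\le c(m)(t-s)^{3/4}$.

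Define $\Gamma^n$ and $\tau^n$ by linear interpolation between the times $j/n$, adding $(t/n)\id$ to the matrix component and $t/n$ to the clock. The H\"older bounds hold uniformly in $n$, and $|\dot\Gamma^n|\le c\,\dot\tau^n$. On each interval of the grid, the associated operator $\cL^n_t$ is constant in time and uniformly elliptic, with coefficients in $C_b^\infty$. By classical parabolic theory these operators generate Feller transition operators $P^n_{s,t}$ that preserve $\bigcap_mH^m$. Lemma~\ref{Lem:energy}, with time reversed, gives
\begin{equation}\label{Eq:uniform}
\norm{P^n_{s,t}f}_{H^k}\le c(k)\norm{f}_{H^k}
\end{equation}
uniformly in $n$. Fix $m>d/2+2$. For a test function $f$ and $s\le s'\le t$ it follows that
\begin{equation}\label{Eq:equi}
|P^n_{s,t}f-P^n_{s',t}f|=\Bigl|\int_s^{s'}\cL^n_rP^n_{r,t}f\,dr\Bigr|\le c\norm{f}_{H^m}\tau^n_{s,s'}.
\end{equation}
Moreover $\norm{P^n_{s,t'}f-P^n_{s,t}f}_\infty\le\norm{P^n_{t,t'}f-f}_\infty$ for $t\le t'$.

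Thus the functions $P^n_{s,t}f(x)$ are equicontinuous in $(s,t,x)$, and outside the support of $\tau$ they tend to $f(x)$ uniformly. By a diagonal argument and contractivity, along a subsequence $P^n_{s,t}f$ converges in $C_0$ for every $f\in C_0$, locally uniformly in $(s,t)$. The limits $P_{s,t}$ are Feller transition operators. By \eqref{Eq:uniform} and interpolation, for test functions the convergence and the continuity in $(s,t)$ hold in every $C_b^k$. By Lemma~\ref{Lem:criteria} the process is of class $C^\infty$.

Let $n\to\infty$ in \eqref{Eq:equi} with $s'=t$, and insert the functions \eqref{Eq:probes}. The two parts of Lemma~\ref{Lem:Taylor} then give (R1). Define $L$ by \eqref{Eq:LK} with $\nu=0$, and $L^n$ likewise from $\Gamma^n$. For a test function $f$,
\[|P^n_{s,t}f-f-L^n_{s,t}f|=\Bigl|\int_s^t\cL^n_r(P^n_{r,t}f-f)\,dr\Bigr|\le c\,\tau^n_{s,t}\sup_{s\le r\le t}\norm{P^n_{r,t}f-f}_{C^2}.\]
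In the limit this is (R2) for test functions. It extends to $\cE$ by density, since both $P_{s,t}-\id$ and $L_{s,t}$ obey the bound in (R1).
\end{proof}

\begin{rem}
Multiplication by a non-negative cut-off function preserves admissibility. On bounded sets, the characteristics of regular smooth diffusions are therefore exactly the admissible triples. Some restriction at infinity is needed in (ii), even in the time-homogeneous case; see \citet{Hairer2015}.
\end{rem}

\section{The main theorem is sharp}\label{Sec:sharp}

We give two examples on $D=\RR$. Fix a test function $f$ with $f(z)=z$ on $[-2,2]$, and let
\[\Sigma(s,t,x)=P_{s,t}(f^2)(x)-(P_{s,t}f(x))^2\]
be the variance of $f(X_t)$. Suppose that $Y_t=\Theta_t(X_t)$ is regular with clock $\tau$, and put $y=\Theta_s(x)$. By Lemma~\ref{Lem:Taylor} and (R1), with a locally uniform constant,
\begin{equation}\label{Eq:variance}
\Sigma(s,t,x)\le\EE^{s,x}\bigl|f(\Theta_t^{-1}(Y_t))-f(\Theta_t^{-1}(y))\bigr|^2\le c\,\tau_{s,t}(\Theta_s(x)).
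\end{equation}

The first example uses Bernoulli measures in the manner of Katok's foliation, as described by \citet{Milnor1997}.

\begin{prop}
There is a diffusion of class $C^\infty$ on $\RR$ that is not regular, in any moving frame, with a clock independent of the state.
\end{prop}

\begin{proof}
For $0<p<1$ let $t\mapsto F_t(p)$ be the distribution function of $\sum_{n\ge1}2^{-n}\varepsilon_n$, where the $\varepsilon_n\in\{0,1\}$ are independent with mean $p$. It is continuous. If $t\in[0,1)$ has binary digits $d_n$, and $k_n=d_1+\dots+d_{n-1}$, then
\[F_t(p)=\sum_{n\ge1}d_n\,p^{k_n}(1-p)^{n-k_n}.\]
These series are holomorphic on $\{|p|<1,\ |1-p|<1\}$, and locally bounded there uniformly in $t$. By Vitali's theorem, $t\mapsto F_t$ is continuous into $C^\infty((0,1))$.

Take $0\le\chi\in C_c^\infty((0,1))$ with $\chi=1$ on $[1/3,2/3]$. Theorem~\ref{Thm:classification} gives a regular diffusion $X$ of class $C^\infty$ with $A_t=\chi F_t$ and $B=C=0$. By (R2), the sums $\sum_i\Sigma(t_i,t_{i+1},x)$ converge to $F_{s,t}(x)$ for $x\in[1/3,2/3]$.

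If some frame admitted a clock independent of the state, \eqref{Eq:variance} would give $F_{s,t}(x)\le c\,\tau_{s,t}$ for $s\le t\le1$. But the probability measures $dF_t(x)$, $x\in[1/3,2/3]$, are mutually singular by the law of large numbers. No finite measure dominates uncountably many such measures.
\end{proof}

\begin{prop}
There is a time-homogeneous diffusion on $\RR$ that is not regular in any moving frame, although $\sup_t\norm{(P_tg)''}_{L^\infty}\le c\norm{g''}_\infty$ for all test functions $g$.
\end{prop}

\begin{proof}
Let $X$ be a Brownian motion $W$, time-changed by the inverse of $\int_0^tW_r^2\,dr$. It is a Feller process, symmetric with respect to $x^2dx$. Write $q(x)=x^{-2}$. It\^o's formula gives
\begin{equation}\label{Eq:Ito}
P_tg-g=\tfrac12\int_0^tP_r(qg'')\,dr.
\end{equation}
It also shows that $Z=X^4/4$ is a squared Bessel process of dimension $3/2$, so
\[\EE[e^{-\lambda Z_1}]=(1+2\lambda)^{-3/4}\exp\bigl(-\lambda Z_0/(1+2\lambda)\bigr).\]
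Integrating against $\lambda^{-1/2}d\lambda$, separately over $(0,1)$ and $(1,\infty)$, gives $\EE[Z_1^{-1/2}]\le cZ_0^{-1/2}$. By scaling, $P_rq\le cq$ for all $r$.

Let $\varphi$ be another test function. By symmetry, $\int\varphi(P_tg-g)x^2dx=\int g(P_t\varphi-\varphi)x^2dx$. Insert \eqref{Eq:Ito} on both sides and differentiate in $t$. For almost every $t$ we get
\[\Bigl|\int\varphi''P_tg\,dx\Bigr|=\Bigl|\int\varphi\,P_t(qg'')\,x^2dx\Bigr|\le c\norm{g''}_\infty\norm{\varphi}_{L^1}.\]
The bound on the left side extends to all $t$ by continuity. This proves the estimate for $(P_tg)''$.

By \eqref{Eq:Ito} and Fatou's lemma, $\liminf_{h\to0}\Sigma(0,h,x)/h\ge x^{-2}$ for $0<|x|\le1$. Hence $n\int_{-1}^1\Sigma(0,1/n,x)\,dx\to\infty$. Suppose that $X$ were regular in some frame. Apply \eqref{Eq:variance} on each interval $[i/n,(i+1)/n]$, integrate over $x\in[-1,1]$, change variables and sum over $i<n$. This bounds the same quantity by $c\int_K\tau_1(y)\,dy$ for a compact $K$, a contradiction.
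\end{proof}

\end{document}
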